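\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}

\title{The $L^2$ extension and division theorems\\ in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Ohsawa--Takegoshi theorem holds for functions with values in a Banach space only if the space is isomorphic to a Hilbert space, and that the same is true of H\"ormander's theorem. Extension with the sharp constant, and Berndtsson's positivity of direct images, characterize Hilbert spaces isometrically. Skoda's division theorem is more robust: it holds for generators in $L^p$ exactly when $2\le p<\infty$, and its optimal exponent in dimension $n\ge4$ is then of order $np$.
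\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much of the $L^2$ theory of several complex variables survives when the values lie in a Banach space.

For scalar functions the main theorems of the subject are closely tied together. Division follows from extension \cite{Ohsawa} and extension from division \cite{Albesiano2,LMNZ,Takakura}. B.~Berndtsson and L.~Lempert \cite{BL} derived sharp extension from the positivity of direct images \cite{Berndtsson} by a degeneration of weights. R.~Albesiano \cite{Albesiano} obtained a division theorem in the same way, and asked how the reach of degeneration compares with that of the classical $L^2$ methods. Degeneration itself needs only convexity and duality, and Lempert \cite{Lempert} formulated it for Banach bundles. One might therefore hope that it goes beyond Hilbert spaces.

Let $B$ be a complex Banach space. We write points of $\C^n$ as $(t,z)\in\C\times\C^{n-1}$, set $Z:=\{t=0\}$, and denote the unit disk by $\D$. In the following properties, $\Omega$ ranges over all bounded pseudoconvex domains in $\C^n$.

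\begin{itemize}
\item[$(\mathrm E_C)$] If $\Omega\subset\D\times\C^{n-1}$ and $\varphi$ is plurisubharmonic, every holomorphic $f:\Omega\cap Z\to B$ of finite norm has a holomorphic extension $F:\Omega\to B$ with
\[
 \int_\Omega\norm F^2\e^{-\varphi}\le C\int_{\Omega\cap Z}\norm f^2\e^{-\varphi}.
\]
\item[$(\mathrm H_C)$] If $\varphi$ is smooth and strictly plurisubharmonic, every smooth $\dbar$-closed $B$-valued $(0,1)$-form $v$ of finite norm equals $\dbar u$ for some $u\in L^2_{\mathrm{loc}}(\Omega,B)$ with
\[
 \int_\Omega\norm u^2\e^{-\varphi}\le C\int_\Omega\norm v_\varphi^2\,\e^{-\varphi}.
\]
Here $\norm v_\varphi:=\sup\{\norm{v(\bar a)} : \sum\varphi_{j\bar k}a_j\bar a_k\le1\}$.
\item[$(\mathrm P)$] Let $\varphi(x,\tau)=\varphi_{\operatorname{Re}\tau}(x)$ be smooth and plurisubharmonic near $\bar\Omega\times\C$, and give the Bergman space $A^2(\Omega,B)$ the norms $\norm F_s^2:=\int_\Omega\norm F^2\e^{-\varphi_s}$. Then $s\mapsto\log\norm\xi_{s,*}$ is convex for every non-zero $\xi\in A^2(\Omega,B)^*$.
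\end{itemize}

For $B=\C$ these are theorems of Ohsawa--Takegoshi \cite{OT}, H\"ormander \cite{Hormander} and Berndtsson \cite{Berndtsson}. The sharp constant in the first is $\pi$ \cite{Blocki,GZ}.

\begin{maintheorem}[\textbf{$L^2$ extension}]\label{thm:extension}
Let $n\ge3$. The following are equivalent:
\begin{enumerate}
\item[(a)] $B$ is isomorphic to a Hilbert space;
\item[(b)] $(\mathrm E_C)$ holds for some $C$;
\item[(c)] $(\mathrm H_C)$ holds for some $C$.
\end{enumerate}
Moreover, the following are equivalent:
\begin{enumerate}
\item[(a$'$)] the norm of $B$ comes from an inner product;
\item[(b$'$)] $(\mathrm E_\pi)$ holds;
\item[(c$'$)] $(\mathrm P)$ holds.
\end{enumerate}
\end{maintheorem}

Thus neither approach to extension can leave the class of Hilbert spaces. Division behaves differently. There the generators form a map $h$ to $B$, and the solution takes values in $B^*$. For $N\ge1$ consider the following property.

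\begin{itemize}
\item[$(\mathrm D_N)$] There is a constant $C$ such that, for all $\Omega$, all plurisubharmonic $\varphi$, all holomorphic $h:\Omega\to B$ with $h\not\equiv0$, and all $g\in\mathcal O(\Omega)$ for which the right-hand side below is finite, there is a holomorphic $f:\Omega\to B^*$ with $\pair hf=g$ and
\[
 \int_\Omega\frac{\norm f^2\e^{-\varphi}}{\norm h^{2N-2}}\le C\int_\Omega\frac{|g|^2\e^{-\varphi}}{\norm h^{2N}}.
\]
\end{itemize}

Skoda's theorem \cite{Skoda72} says that Hilbert spaces satisfy $(\mathrm D_N)$ for $N>n+1$.

\begin{maintheorem}[\textbf{$L^2$ division}]\label{thm:division}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] If $2\le p<\infty$ and $\alpha>1$, every $L^p$ space satisfies $(\mathrm D_N)$ with $N=(\alpha n+1)p/2$ and $C=\alpha/(\alpha-1)$.
\item[(b)] If $B$ satisfies $(\mathrm D_N)$ for some $N$, then $B$ has type $q$ for every $q<2$.
\end{enumerate}
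In particular, an infinite-dimensional $L^p$ space, $1\le p\le\infty$, satisfies $(\mathrm D_N)$ for some $N$ if and only if $2\le p<\infty$.
\end{maintheorem}

Part (a) is a short deduction from Skoda's theorem for vector bundles \cite{Skoda78}. Its exponent looks wasteful, but it has the right order in both parameters.

\begin{maintheorem}[\textbf{the exponent}]\label{thm:exponent}
Let $n\ge4$ and $2\le p<\infty$, and let $N(n,p)$ be the infimum of the exponents $N$ for which $\ell^p$ satisfies $(\mathrm D_N)$. Then
\[
 \Bigl\lfloor\frac n4\Bigr\rfloor\frac p6\le N(n,p)\le(n+1)\frac p2 .
\]
\end{maintheorem}

The closest earlier work on division concerns bounded solutions in the disk. There A.~Uchiyama \cite{Uchiyama} solved the corona problem with data in $\ell^\infty$, and S.~Kislyakov and D.~Rutsky treated further sequence spaces, including all $\ell^p$ (see \cite{Rutsky}). The restrictions in Theorem~\ref{thm:division} are therefore invisible in the disk. Characterizations of type and cotype by holomorphic functions of one variable, through embeddings on strips and sectors, are given in \cite{VW}.

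The main idea for Theorem~\ref{thm:extension} is to encode random signs as the sheets of a branched covering and to let the branch points move with $t$. We construct an orthonormal system of holomorphic functions whose members have almost disjoint supports for $t$ near $0$, and behave like independent random signs for most other $t$. An extension theorem compares the two regimes and yields a cotype inequality. A second family runs in the opposite direction and yields a type inequality. S.~Kwapie\'n's theorem \cite{Kwapien} then applies. The device of adjoining roots and averaging over sheets goes back to B.~Cole's counterexample to the corona theorem on Riemann surfaces (see \cite{Gamelin}). For earlier examples in which $L^2$ estimates have no $L^p$ counterpart, see \cite{FS}.

Section~\ref{sec:background} collects the results that we quote, and Section~\ref{sec:compactness} contains a compactness lemma. In Section~\ref{sec:reductions} we transfer the four properties from domains to coverings. This is where the Berndtsson--Lempert degeneration is used. Sections~\ref{sec:extension}--\ref{sec:exponent} prove the three theorems, and Section~\ref{sec:remarks} says what is left open.

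\section{Background and notation}\label{sec:background}

Integrals over subsets of $\C^m$ are taken with respect to Lebesgue measure. The pairings $\pair\cdot\cdot$ of $B$ and $B^{**}$ with $B^*$ are bilinear. The group of $M$-th roots of unity is $\mu_M$, and $p'$ is the exponent conjugate to $p$.

A locally square integrable function that is holomorphic off a hypersurface extends holomorphically across it. We use this without comment. It also holds for maps to a dual space $E^*$: the scalar components extend, with local bounds that are uniform over the unit ball of $E$.

The four properties pass from domains to finite disjoint unions of domains. For $(\mathrm P)$, this is because squared dual norms add over the components and sums of log-convex functions are log-convex.

Let $\delta_1,\delta_2,\dots$ be independent uniform random signs. A Banach space has \emph{type $q$}, respectively \emph{cotype $2$}, if there is a constant $K$ such that for all finite families of vectors
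\[
 \E\Norm{\sum\delta_ix_i}^2\le K^2\Bigl(\sum\norm{x_i}^q\Bigr)^{2/q},
 \quad\text{respectively}\quad
 \sum\norm{x_i}^2\le K^2\,\E\Norm{\sum\delta_ix_i}^2 .
\]
We use the next two theorems for complex scalars.

\begin{theorem}[\cite{Kwapien}]\label{thm:Kwapien}
A Banach space of type $2$ and cotype $2$ is isomorphic to a Hilbert space. The distortion is at most an absolute multiple of the product of the two constants.
\end{theorem}

\begin{theorem}[\cite{MP}]\label{thm:MP}
Let $B$ be infinite-dimensional and let $p\in[1,2]$ be the supremum of its types. Then $B$ contains a $2$-isomorphic copy of $\ell^p_r$ for every $r$.
\end{theorem}

The following is Skoda's theorem for the surjection $(g_j)\mapsto\sum g_j$ from the flat bundle with metric $\sum|g_j|^2\e^{-\varphi_j}$. A sharp variant is proved in \cite{Takakura}.

\begin{theorem}[\cite{Skoda78,Demailly}]\label{thm:Skoda}
Let $\Omega\subset\C^n$ be pseudoconvex, $\varphi$ plurisubharmonic, $\varphi_1,\dots,\varphi_r$ pluriharmonic, $\psi:=\log\sum\e^{\varphi_j}$ and $\alpha>1$. Every $g\in\mathcal O(\Omega)$ for which the right-hand side below is finite is a sum $g_1+\dots+g_r$ of holomorphic functions with
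\[
 \sum_j\int_\Omega|g_j|^2\e^{-\varphi_j-\alpha n\psi-\varphi}\le\frac\alpha{\alpha-1}\int_\Omega|g|^2\e^{-(\alpha n+1)\psi-\varphi}.
\]
\end{theorem}

\section{A compactness lemma}\label{sec:compactness}

Since $B$ need not be reflexive, limits will be taken in a dual space.

\begin{lemma}\label{lem:limit}
Let $X$ be a complex manifold with a smooth volume form, $E$ a Banach space, $G:X\to E^*$ continuous, and $\omega:X\to(0,+\infty]$ lower semicontinuous. Let $F_\nu:X_\nu\to E^*$ be a net of holomorphic maps on open sets that eventually contain each compact subset of $X$, and assume that
\[
 \limsup_\nu\int_{X_\nu}\norm{F_\nu-G}^2\omega\le K<+\infty .
\]
Then a subnet converges pointwise weak-$*$ to a holomorphic map $F:X\to E^*$ with $\int_X\norm{F-G}^2\omega\le K$.
\end{lemma}

\begin{proof}
By the submean inequality and the Cauchy estimates, the $F_\nu$ are eventually uniformly bounded and equicontinuous on each compact set. Pass to a universal subnet. Its pointwise weak-$*$ limit $F$ is locally bounded and weak-$*$ holomorphic, hence holomorphic. The equicontinuous functions $\norm{F_\nu-G}$ converge locally uniformly to a majorant of $\norm{F-G}$. This proves the estimate on compact sets with $\omega$ replaced by any continuous non-negative minorant. Monotone convergence gives the rest.
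\end{proof}

\section{Preliminary reductions}\label{sec:reductions}

Let $U\subset\C^m$ be a pseudoconvex domain, possibly unbounded. By a \emph{covering of $U$} we mean a finite unbranched holomorphic covering $\pr:X\to U\setminus\{P=0\}$, where $0\not\equiv P\in\mathcal O(U)$. The manifold $X$ is Stein and may be disconnected. We write $\E$ for the average over the fibers of $\pr$. It maps holomorphic functions to holomorphic functions.

\begin{proposition}\label{prop:transfer}
Let $X$ be a covering of $U\subset\C^m$ with $m<n$. In \textup{(1)} and \textup{(2)}, assume that $U=\D\times\C$, that $P|_Z\not\equiv0$, and that $\varphi$ is smooth and plurisubharmonic on $U$.
\begin{enumerate}
\item Assume $(\mathrm E_C)$, or assume $(\mathrm P)$ and set $C=\pi$. Every holomorphic map $f$ from $\pr^{-1}(Z)$ to a finite-dimensional subspace of $B$ has a holomorphic extension $F:X\to B^{**}$ with
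\[
 \int_U\E\norm F^2\e^{-\varphi}\le C\int_Z\E\norm f^2\e^{-\varphi}.
\]
\item Assume $(\mathrm H_C)$. Every smooth $\dbar$-closed $(0,1)$-form $v$ on $X$ with values in a finite-dimensional subspace of $B$ equals $\dbar u$ for a smooth $u:X\to B^{**}$ with
\[
 \int_U\E\norm u^2\e^{-\varphi}\le C\int_U\E\norm v_\varphi^2\,\e^{-\varphi}.
\]
\item Assume $(\mathrm D_N)$ with constant $C$. If $h:X\to B\setminus\{0\}$ and $g:X\to\C$ are holomorphic, there is a holomorphic $f:X\to B^*$ with $\pair hf=g$ and
\[
 \int_U\E\bigl(\norm f^2\norm h^{2-2N}\bigr)\le C\int_U\E\bigl(|g|^2\norm h^{-2N}\bigr).
\]
\end{enumerate}
In each case the right-hand side is assumed finite.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Choose $\ell\in\mathcal O(X)$ that is injective on one fiber, taken over a point of $Z$ in case (1). Let $\Delta$ be the product of $\ell(a)-\ell(a')$ over the ordered pairs of distinct points in a fiber. It is holomorphic on $U\setminus\{P=0\}$, and the set $U'$ where $P\ne0$ and $\Delta\neq0$ is pseudoconvex. For a pseudoconvex $V\Subset U'$ and small $\eta>0$, the map
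\[
 (a,\zeta)\longmapsto\bigl(\pr(a),\,\ell(a)+\eta\zeta_1,\,\zeta_2,\dots,\zeta_{n-m}\bigr)
\]
is an embedding near the closure of $\pr^{-1}(V)\times\D^{n-m}$, with constant Jacobian. It identifies this product with a bounded pseudoconvex open set $\Omega\subset\C^n$.

Apply $(\mathrm E_C)$, $(\mathrm H_C)$ or $(\mathrm D_N)$ on $\Omega$ to the given data, regarded as independent of $\zeta$, and restrict the solution to $\zeta=0$. In case (2), use the weight $\varphi+\varepsilon(|\pr|^2+|\zeta|^2)$, which does not increase the pointwise norm of $v$. In that case also write $v=\dbar G$ on the Stein manifold $X$, so that the solution is $G$ minus a holomorphic map. In all cases the solution is holomorphic in $\zeta$. The submean inequality gives the required estimate over $V$, up to a factor that tends to $1$ as $\varepsilon\to0$.

Let $V$ exhaust $U'$, apply Lemma~\ref{lem:limit}, and extend the limit across $\{\Delta=0\}$. In case (1), $\Delta$ does not vanish identically on $Z$, so $F=f$ on all of $\pr^{-1}(Z)$.

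\textbf{Step 2.} It remains to produce an extension on $\Omega$ from $(\mathrm P)$. We follow \cite{BL,Lempert}. By Cartan's Theorem B, $f$ has a holomorphic extension $\tilde F$ to $X$. Let $\kappa$ be smooth and convex on $\mathbb R$, zero on $(-\infty,0]$, with $\int\e^{x-\kappa(x)}dx\le1+\varepsilon$. Set
\[
 \varphi_s:=\varphi+s+\kappa(\log|t|^2-s),
\]
so that $\varphi_0=\varphi$ on $\Omega$. The density $\e^{\varphi-\varphi_s}$ on the $t$-plane has mass at most $(1+\varepsilon)\pi$ and concentrates at $0$ as $s\to-\infty$. Hence
\[
 \limsup_{s\to-\infty}\norm{\tilde F}_s^2\le K^2:=(1+\varepsilon)\pi\int_{\bar\Omega\cap Z}\norm f^2\e^{-\varphi}.
\]
Let $\xi$ be a finite sum of functionals $F\mapsto\pair{F(x)}\beta$ with $x\in\Omega\cap Z$ and $\beta\in B^*$. The submean inequality on the product of $\{|t|^2<\e^s\}$ with a fixed small polydisk shows that $\norm\xi_{s,*}$ is bounded as $s\to-\infty$. By $(\mathrm P)$ it is then non-decreasing in $s$. So $|\xi(\tilde F)|\le\norm\xi_{0,*}\norm{\tilde F}_s$ for $s\le0$, and therefore $|\xi(\tilde F)|\le K\norm\xi_{0,*}$.

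The theorems of Hahn--Banach and Goldstine give a net $F_\nu\in A^2(\Omega,B)$ with $\norm{F_\nu}_0\le K$ and $\xi(F_\nu)\to\xi(\tilde F)$ for all such $\xi$. Lemma~\ref{lem:limit} yields a $B^{**}$-valued extension of $f$ to $\Omega$ of norm at most $K$. We conclude as in Step~1.
\end{proof}

\section{Proof of Theorem~\ref{thm:extension}}\label{sec:extension}

\subsection{A family of norms and its extrema}
Fix distinct points $a_1,\dots,a_r\in\C$. For $\sigma\in\C^*$, consider the covering of $\C$ and the functions on it given by
\begin{equation}\label{eq:system}
 w_i^2=(z-a_i)^4-\sigma^4,\qquad e_i:=\frac\sigma{\sqrt{c_0}\,w_i},\qquad c_0:=\int_\C\frac1{|z^4-1|}<+\infty .
\end{equation}
Scaling shows that $\int_\C|e_i|^2=1$. The signs of the $w_i$ vary independently in each fiber, so the $e_i$ are orthonormal for $\int_\C\E$.

\begin{lemma}\label{lem:extrema}
For vectors $x_1,\dots,x_r$ in any Banach space,
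\[
 \int_\C\E\Norm{\sum e_ix_i}^2\longrightarrow
 \begin{cases}\sum\norm{x_i}^2&\text{as }\sigma\to0,\\[2pt]
 \E\norm{\sum\delta_ix_i}^2&\text{as }\sigma\to\infty.\end{cases}
\]
The same holds with $\bar e_i$ in place of $e_i$.
\end{lemma}

\begin{proof}
Let $\omega(s)$ be a measurable branch of $(c_0(s^4-1))^{-1/2}$. It has norm $1$ in $L^2(\C)$. After the substitution $z=\sigma s$, the integral becomes
\[
 \int_\C\E\Norm{\sum\delta_i\,\omega(s-a_i/\sigma)\,x_i}^2 .
\]
As $\sigma\to\infty$, every translate tends to $\omega$ in $L^2$. As $\sigma\to0$, the mutual distances of the points $a_i/\sigma$ tend to infinity, so the translates have disjoint supports up to an error that tends to $0$ in $L^2$. For $\bar e_i$, replace $\omega$ by $\bar\omega$.
\end{proof}

\subsection{The cotype inequality}

\begin{proposition}\label{prop:cotype}
Assume $(\mathrm E_C)$, or assume $(\mathrm P)$ and set $C=\pi$. Then for all $\xi_1,\dots,\xi_r\in B^*$
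\begin{equation}\label{eq:cotype}
 \sum\norm{\xi_i}^2\le\frac C\pi\,\E\Norm{\sum\delta_i\xi_i}^2 .
\end{equation}
Under $(\mathrm H_C)$ the same holds with another constant depending only on $C$.
\end{proposition}

\begin{proof}
Fix $0<\rho\le1/4$ and $b_1,\dots,b_r\in B$. For a large integer $k$ put
\[
 \sigma(t):=1/k+(t/\rho)^k .
\]
As $k\to\infty$, $\sigma$ tends uniformly to $0$ on $\{|t|\le\rho/2\}$ and uniformly to $\infty$ on $\{|t|\ge2\rho\}$. With $\sigma=\sigma(t)$, the equations \eqref{eq:system} define a covering $X$ of $U=\D\times\C$, where we take $P=\sigma\prod w_i^2$. The map $F_0:=\sum e_ib_i$ is holomorphic on $X$.

\textbf{Step 1.} There is a holomorphic $F:X\to B^{**}$ that equals $F_0$ over $Z$ and satisfies
\begin{equation}\label{eq:Fbound}
 \int_U\E\norm F^2\le C'\sum\norm{b_i}^2+o(1)\qquad(k\to\infty).
\end{equation}
Under $(\mathrm E_C)$ or $(\mathrm P)$ this holds with $C'=C$, by Proposition~\ref{prop:transfer}(1) and Lemma~\ref{lem:extrema}.

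Under $(\mathrm H_C)$ take $\rho=1/4$, and fix a cutoff $\chi(t)$ that is supported in $\{|t|<1/8\}$ and equals $1$ near $0$. Solve $\dbar u=t^{-1}F_0\,\dbar\chi$ by Proposition~\ref{prop:transfer}(2) with $\varphi=|t|^2$, and set $F:=\chi F_0-tu$. Lemma~\ref{lem:extrema} gives \eqref{eq:Fbound} with $C'$ depending only on $C$.

\textbf{Step 2.} We claim that
\[
 \gamma(t):=\int_{\{t\}\times\C}\E\Bigl\langle F,\sum\bar e_i\xi_i\Bigr\rangle
\]
agrees almost everywhere with a holomorphic function on $\D$ whose value at $0$ is $\sum\pair{b_i}{\xi_i}$.

The function $q_i:=\E\pair{w_iF}{\xi_i}$ satisfies $|q_i|^2\le|w_i|^2\norm{\xi_i}^2\,\E\norm F^2$. So it extends holomorphically to $U$, and $\int_U|q_i|^2/|w_i|^2<+\infty$. Since $|w_i|^2$ grows like $|z|^4$, the entire function $q_i(t,\cdot)$ is constant for almost every $t$, hence for every $t$. The last integral is then $c_0\int_\D|q_i/\sigma|^2$, so $q_i/\sigma$ is holomorphic on $\D$. As $\bar e_i=\bar\sigma w_i/(\sqrt{c_0}|w_i|^2)$, we get $\gamma=\sqrt{c_0}\sum q_i/\sigma$. Finally $F=F_0$ over $Z$ gives $\sqrt{c_0}\,q_i(0)/\sigma(0)=\pair{b_i}{\xi_i}$. This proves the claim.

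\textbf{Step 3.} Apply the submean inequality to $|\gamma|^2$ on the annulus $\{2\rho<|t|<1\}$. Then use Cauchy--Schwarz and the second limit in Lemma~\ref{lem:extrema}:
\[
 \pi(1-4\rho^2)\Bigl|\sum\pair{b_i}{\xi_i}\Bigr|^2\le\int_{2\rho<|t|<1}|\gamma|^2
 \le\Bigl(\E\Norm{\sum\delta_i\xi_i}^2+o(1)\Bigr)\int_U\E\norm F^2 .
\]
Insert \eqref{eq:Fbound}, let $k\to\infty$, and take the supremum over $\sum\norm{b_i}^2\le1$. We obtain \eqref{eq:cotype} with the constant $C'/(\pi(1-4\rho^2))$. Under $(\mathrm E_C)$ or $(\mathrm P)$, let $\rho\to0$.
\end{proof}

\subsection{The type inequality}

\begin{proposition}\label{prop:type}
If $(\mathrm E_C)$ or $(\mathrm H_C)$ holds, then $B^*$ has type $2$.
\end{proposition}

\begin{proof}
Fix $r$, and set $M:=2r$ and $\theta_i:=\exp(2\pi\sqrt{-1}\,i/(Mr))$. Let $X$ be the covering of $U=\D\times\C$ given by
\[
 w_i^M=z^M-(\theta_it)^M,\qquad 1\le i\le r .
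\]
Over $\{|z|>|t|\}$ its sheets are labeled by $\epsilon\in\mu_M^r$, through $w_i=\epsilon_iz(1-(\theta_it/z)^M)^{1/M}$ with the principal root. Let $\Phi:\mu_M^r\to B$ be any map. Put $\Phi_i:=\E(\bar\epsilon_i\Phi)$, and choose unit vectors $\xi_i\in B^*$ with $\pair{\Phi_i}{\xi_i}=\norm{\Phi_i}$. In this proof $\lesssim$ hides constants that depend only on $C$.

\textbf{Step 1.} Let $F:X\to B^{**}$ be holomorphic, with
\[
 \mathcal N(F):=\int_U\frac{\E\norm F^2}{(1+|z|^2)^2}<+\infty .
\]
The function $Q_i:=\E\pair{w_i^{M-1}F}{\xi_i}$ satisfies
\begin{equation}\label{eq:Qbound}
 |Q_i|^2\le|z^M-(\theta_it)^M|^{2-2/M}\,\E\norm F^2 .
\end{equation}
So $Q_i$ is holomorphic on $U$, and $\int_U|Q_i|^2(1+|z|)^{-2M-2}<+\infty$. It is therefore a polynomial in $z$ of degree at most $M-1$. Let $c_i(t)$ be the coefficient of $z^{M-1}$. We claim that
\begin{equation}\label{eq:leading}
 \sum|c_i(0)|^2\lesssim\mathcal N(F).
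\end{equation}

Fix $t\ne0$. The branch points $a\in\theta_it\mu_M$, $1\le i\le r$, are the $Mr$ points of $t\mu_{Mr}$. The disks $D_a$ of radius $|t|/(Mr)$ around them are disjoint and lie in $\{|z|<2\}$. On $D_a$ we have $|z^M-a^M|\le\e M|t|^{M-1}|z-a|$. By \eqref{eq:Qbound} and the submean inequality on circles,
\[
 \int_{D_a}\E\norm F^2\ge\bigl(\e M|t|^{M-1}\bigr)^{-2+2/M}\,\pi M\Bigl(\frac{|t|}{Mr}\Bigr)^{2/M}|Q_i(t,a)|^2 .
\]
Lagrange interpolation gives $c_i(t)=\sum_aQ_i(t,a)/(Ma^{M-1})$, with $a$ running over $\theta_it\mu_M$. Hence $\sum_a|Q_i(t,a)|^2\ge M|t|^{2M-2}|c_i(t)|^2$, and
\[
 \sum_{a\in\theta_it\mu_M}\int_{D_a}\E\norm F^2\ge\pi\e^{-2}r^{-2/M}|t|^2|c_i(t)|^2 .
\]
Here $r^{-2/M}\ge1/2$. Sum over $i$ and integrate over $t\in\D$. Since $\int_\D|t|^2|c_i|^2\ge\frac\pi2|c_i(0)|^2$, we get \eqref{eq:leading}.

\textbf{Step 2.} There is such an $F$ with $\mathcal N(F)\lesssim\E\norm\Phi^2$ and $c_i(0)=\norm{\Phi_i}$.

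Under $(\mathrm E_C)$, extend the locally constant map $\Phi(\epsilon)$ from $\pr^{-1}(Z)$, using $\varphi=2\log(1+|z|^2)$. Over $Z$ we have $w_i=\epsilon_iz$, so $Q_i(0,z)=\norm{\Phi_i}z^{M-1}$.

Under $(\mathrm H_C)$, let $G:=\chi(z)\Phi(\epsilon)$, where the fixed cutoff $\chi$ is $0$ for $|z|\le2$ and $1$ for $|z|\ge3$. Solve $\dbar u=\dbar G$ with $\varphi=\log(1+|z|^2)$, and set $F:=G-u$. Then $\mathcal N(F)\lesssim\E\norm\Phi^2$. For each $t$,
\[
 z^{1-M}\,\E\pair{w_i^{M-1}u}{\xi_i}\longrightarrow\norm{\Phi_i}-c_i(t)\qquad(z\to\infty).
\]
For almost every $t$, the left-hand side is square integrable near infinity against $(1+|z|^2)^{-1}$. This density has infinite mass, so the limit is $0$. Thus $c_i\equiv\norm{\Phi_i}$.

\textbf{Step 3.} The first two steps show that $\sum\norm{\Phi_i}^2\lesssim\E\norm\Phi^2$ for every $\Phi$. For $\eta_1,\dots,\eta_r\in B^*$ we have $\E\pair\Phi{\sum\bar\epsilon_i\eta_i}=\sum\pair{\Phi_i}{\eta_i}$. Taking the supremum over $\E\norm\Phi^2\le1$ gives
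\[
 \E\Norm{\sum\bar\epsilon_i\eta_i}^2\lesssim\sum\norm{\eta_i}^2 .
\]
Since $M$ is even, $(\delta_i\bar\epsilon_i)$ has the same law as $(\bar\epsilon_i)$. Kahane's contraction principle then gives $\E\norm{\sum\delta_i\eta_i}^2\le4\,\E\norm{\sum\bar\epsilon_i\eta_i}^2$, and $B^*$ has type~$2$.
\end{proof}

\subsection{End of the proof}
If $B$ is a Hilbert space, apply the scalar theorems to the coordinates in an orthonormal basis. This gives $(\mathrm E_\pi)$. It gives $(\mathrm H_n)$, because the Hilbert--Schmidt norm of $v$ is at most $\sqrt n\,\norm v_\varphi$. It gives $(\mathrm P)$, because $\norm\xi_{s,*}^2$ is a sum of log-convex functions. Passing to an equivalent norm changes only the constants in $(\mathrm E_C)$ and $(\mathrm H_C)$. So (a) implies (b) and (c), and (a$'$) implies (b$'$) and (c$'$).

If (b) or (c) holds, then $B^*$ has cotype $2$ and type $2$ by Propositions~\ref{prop:cotype} and~\ref{prop:type}. By Theorem~\ref{thm:Kwapien}, $B^*$ is isomorphic to a Hilbert space, and so is $B$.

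If (b$'$) or (c$'$) holds, then \eqref{eq:cotype} with $r=2$ reads
\[
 2\norm\xi^2+2\norm\eta^2\le\norm{\xi+\eta}^2+\norm{\xi-\eta}^2 .
\]
Applying this to the pair $\xi+\eta$, $\xi-\eta$ gives the reverse inequality. So $B^*$ satisfies the parallelogram law, and $B^*$ and $B$ are Hilbert spaces. \qed

\section{Proof of Theorem~\ref{thm:division}}\label{sec:division}

\subsection{Division in $L^p$ for $p\ge2$}
First let $B=\ell^p_r$, and discard the components of $h$ that vanish identically. On $\Omega\setminus\{\prod h_j=0\}$, apply Theorem~\ref{thm:Skoda} with $\varphi_j:=p\log|h_j|$, so that $\e^\psi=\norm h_p^p$. Set $f_j:=g_j/h_j$. H\"older's inequality gives
\[
 \norm f_{p'}^2\le\norm h_p^{p-2}\sum|f_j|^2|h_j|^{2-p}=\norm h_p^{p-2}\sum|g_j|^2\e^{-\varphi_j}.
\]
This is the required estimate, with $2N=(\alpha n+1)p$. Since $\norm h$ and $\varphi$ are locally bounded above, $f$ is locally square integrable and extends to $\Omega$.

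For a general $L^p$ space, choose $\xi\in B^*$ with $\pair h\xi\not\equiv0$, and let $V\Subset\Omega\setminus\{\pair h\xi=0\}$ be pseudoconvex. The set $h(\bar V)$ is compact and omits $0$. So a suitable conditional expectation $T$, which is a contractive projection onto an isometric copy of some $\ell^p_r$, satisfies $\norm{Th}\ge(1-\varepsilon)\norm h$ on $V$. Solve $\pair{Th}f=g$ on $V$. Then $f\circ T$ solves the original problem on $V$, with the constant multiplied by $(1-\varepsilon)^{-2N}$. Let $V$ increase and $\varepsilon\to0$, apply Lemma~\ref{lem:limit}, and extend across $\{\pair h\xi=0\}$. This proves (a).

\subsection{The obstruction}
Property $(\mathrm D_N)$ passes to subspaces, by restricting functionals. It passes to $2$-isomorphic spaces, with a controlled change of constant. It also implies $(\mathrm D_{N'})$ for $N'>N$, since $\log\norm h$ is plurisubharmonic. By Theorem~\ref{thm:MP}, part (b) is reduced to the following statement.

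\begin{proposition}
Let $1\le p<2$ and let $N\ge3$ be an integer. The spaces $\ell^p_r$, $r\ge1$, do not satisfy $(\mathrm D_N)$ with a common constant.
\end{proposition}

\begin{proof}
Suppose that they do. Fix an integer $M\ge2$ with $2/M<2/p-1$, and set
\[
 R:=MN,\qquad S(w):=1+w+\dots+w^{M-1}.
\]
In this proof $\lesssim$ and $\asymp$ hide constants independent of $r$. Let $\theta_i:=\exp(2\pi\sqrt{-1}\,i/(Rr))$, and let $X$ be the covering of $\C$ given by
\[
 w_i^M=1-(\theta_iz)^R,\qquad h_{i\zeta}^R=S(\zeta w_i)\qquad(1\le i\le r,\ \zeta\in\mu_M).
\]
It is unbranched off $\{0\}\cup\mu_{Rr}$. Set $h:=r^{-1/p}(h_{i\zeta})\in\ell^p_{rM}$. The polynomials $S(\zeta w)$, $\zeta\in\mu_M$, have no common zero, and $1+|w_i|\asymp(1+|z|)^N$. Hence
\[
 \norm h\asymp(1+|z|)^{1-1/M}.
\]
In particular $\int_\C\E\norm h^{-2N}\lesssim1$. Proposition~\ref{prop:transfer}(3), with $g=1$, gives a holomorphic $f=(f_{i\zeta})$ with
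\begin{equation}\label{eq:fbound}
 \sum h_{i\zeta}f_{i\zeta}=r^{1/p},\qquad\int_\C\frac{\E\norm f^2}{(1+|z|)^{2N}}\lesssim1 .
\end{equation}

Define $Q_i:=\E\sum_\zeta(\zeta w_i)^{M-1}h_{i\zeta}f_{i\zeta}$. Then
\begin{equation}\label{eq:Qdiv}
 |Q_i|^2\lesssim|1-(\theta_iz)^R|^{2-2/M}(1+|z|)^2\,\E\norm f^2 .
\end{equation}
So $Q_i$ is entire, and $\int_\C|Q_i|^2(1+|z|)^{-2R-2}<+\infty$. It is thus a polynomial of degree less than $R$, and $Q_i(0)$ is its average over $\theta_i^{-1}\mu_R$.

Near $z=0$ we have
\[
 \bigl|((\zeta w_i)^{M-1}-1)h_{i\zeta}\bigr|^R\lesssim|(\zeta w_i-1)S(\zeta w_i)|=|z|^R .
\]
With \eqref{eq:fbound}, this shows that $(\sum Q_i-r^{1/p})/z$ is square integrable near $0$. Therefore $\sum Q_i(0)=r^{1/p}$.

The disks $D_a$ of radius $1/(Rr)$ around the points $a\in\mu_{Rr}$ are disjoint. For $a\in\theta_i^{-1}\mu_R$, \eqref{eq:Qdiv} gives
\[
 \int_{D_a}\E\norm f^2\gtrsim\int_{D_a}\frac{|Q_i|^2}{|z-a|^{2-2/M}}\gtrsim r^{-2/M}|Q_i(a)|^2 .
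\]
Summing over all $a$ and using \eqref{eq:fbound},
\[
 1\gtrsim r^{-2/M}\sum|Q_i(0)|^2\ge r^{-2/M-1}\Bigl|\sum Q_i(0)\Bigr|^2=r^{2/p-1-2/M}.
\]
This is false for large $r$.
\end{proof}

An infinite-dimensional $L^p$ space has no type greater than $p$ if $p<2$, and no type greater than $1$ if $p=\infty$. This gives the last assertion of Theorem~\ref{thm:division}. \qed

\section{Proof of Theorem~\ref{thm:exponent}}\label{sec:exponent}

The upper bound is Theorem~\ref{thm:division}(a). Taking for $h$ the coordinate functions on the unit ball, and $g=1$, shows that $N(n,p)\ge n$. This gives the lower bound when $p<6$.

So let $p\ge6$ and $m:=\lfloor n/4\rfloor$. Suppose that $\ell^p$ satisfies $(\mathrm D_N)$ with $N=m\nu$ and $\nu<p/6$. After increasing $\nu$, we may take it rational. We reach a contradiction on large quotients of the ball. There sections of low weight decay too slowly to be summed in $\ell^{p'}$.

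\subsection{Setup}
On the unit ball of $\C^3$, let $dV$ be the invariant measure with density $(1-|z|^2)^{-4}$. Let $d$ be the invariant distance with $\cosh^{-2}d(0,z)=1-|z|^2$. Let $A$ be the $SU(3,1)$-equivariant line bundle whose fourth power is the canonical bundle. Its standard frame has invariant norm $\cosh^{-1}d(0,z)$, where negative powers of $\cosh$ denote reciprocals.

Fix a torsion-free cocompact lattice $\Gamma_0\subset SU(3,1)$ \cite{Borel}, with quotient $Y_0$. By Kodaira vanishing and Hirzebruch proportionality, there is a non-zero $g_0\in H^0(Y_0,A^5)$. Since $\Gamma_0$ is residually finite, $Y_0$ has finite covers $Y$ of arbitrarily large injectivity radius $R$. In this section $\lesssim$ and $\asymp$ hide constants independent of $Y$. The norms $\norm\cdot_{L^q}$ on $Y$ and $Y^m$ are taken for the invariant probability measure.

Choose an integer $M$ such that $M\nu$ is an integer and $\beta:=(M-7)p/(M\nu)>6$. Let $\mathcal C\subset Y$ be the image of the orbit $\Gamma_0\cdot0$, so that $\#\mathcal C\asymp\vol Y$. For $c\in\mathcal C$, let $\sigma_c\in H^0(Y,A^M)$ be the Poincar\'e series obtained by translating the $M$-th power of the standard frame to all the lifts $x$ of $c$. Its terms have norm $\cosh^{-M}d(x,\cdot)$. Put
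\[
 \eta_c:=|\sigma_c|^{1/(M\nu)}.
\]

Balls of radius $T$ have volume $O(\e^{6T})$. So for $b>6$ the sum $\sum_{x\in\Gamma_0\cdot0}\cosh^{-b}d(x,y)$ is bounded, and its part over $d(x,y)>T$ tends to $0$ uniformly in $y$. Taking $b=7$ gives $\eta_c^p\lesssim\cosh^{-\beta}d(c,\cdot)$. On the other hand, each $y\in Y$ is within $\operatorname{diam}Y_0$ of some $c$. For large $R$, the nearest term of $\sigma_c(y)$ is more than twice the sum of the others in norm. Consequently
\begin{equation}\label{eq:eta}
 \sum_c\eta_c^p\asymp1,\qquad\sum_{d(c,y)>T}\eta_c(y)^p\le\varepsilon(T)^p,
\end{equation}
where $\varepsilon(T)$ is independent of $Y$ and tends to $0$ as $T\to\infty$.

\subsection{Sums of localized sections}

\begin{lemma}\label{lem:small}
There is a function $\lambda(R)$, tending to $0$ as $R\to\infty$, such that for all $G_c\in H^0(Y,A^5)$
\[
 \Norm{\sum_cG_c}_{L^1}\le\lambda(R)\norm a_{L^2},\qquad a:=\Bigl(\sum_c(|G_c|/\eta_c)^{p'}\Bigr)^{1/p'}.
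\]
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{eq:eta}, the terms with $d(c,y)>T$ contribute at most $\varepsilon(T)a(y)$ at the point $y$.

For the other terms, move an arbitrary point of $Y$ to the origin and apply the submean inequality on spheres. This gives
\[
 I(R)\sup_Y|G_c|^{p'}\le\int_Y|G_c|^{p'}dV,\qquad I(R):=\int_{d(0,z)<R}(1-|z|^2)^{5p'/2}\,dV .
\]
Since $p'\le6/5$, we have $I(R)\to\infty$. Using H\"older's inequality, $\eta_c\lesssim1$ and $p'\le2$,
\[
 \sum_c\sup_Y|G_c|\le(\#\mathcal C)^{1/p}\Bigl(I(R)^{-1}\int_Y\sum_c|G_c|^{p'}dV\Bigr)^{1/p'}\lesssim\frac{\vol Y}{I(R)^{1/p'}}\norm a_{L^2}.
\]
Each term is counted only on a ball of radius $T$, so
\[
 \Norm{\sum_cG_c}_{L^1}\lesssim\bigl(\varepsilon(T)+\e^{6T}I(R)^{-1/p'}\bigr)\norm a_{L^2}.
\]
Let $T$ tend to infinity slowly enough with $R$.
\end{proof}

\subsection{End of the proof}
The manifold $Y$ is projective. Choose a non-zero meromorphic section $\alpha$ of $A$ and a finite map $Y\to\mathbb P^3$. Remove from $\mathbb P^3$ a hypersurface that contains the plane at infinity, the branch locus, and the images of the divisors of $\alpha$ and of the $\sigma_c$. The preimage $Y^\circ$ of the complement is a covering of $\C^3$. On coverings we identify top-degree forms with functions, using the Euclidean coordinates.

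Use points $(y_1,\dots,y_m,t_1,\dots,t_{m-1})$ on $W:=(Y^\circ)^m\times(\C^*)^{m-1}$, and put $t_m:=1$ and $\alpha_i:=\alpha(y_i)$. Let $X\to W$ be obtained by adjoining the roots
\[
 h_{ic}:=\bigl(t_i^M\sigma_c(y_i)/\alpha_i^M\bigr)^{1/(M\nu)}\qquad(1\le i\le m,\ c\in\mathcal C).
\]
Then $X$ is a covering of $\C^{4m-1}$, and $4m-1<n$. In the rest of the proof $\E$ is the average over the fibers of $X\to W$. By \eqref{eq:eta}, the map $h=(h_{ic})$ to $\ell^p$ satisfies
\[
 |h_{ic}|=\eta_c(y_i)\bigl(|t_i|/|\alpha_i|\bigr)^{1/\nu},\qquad\norm h^N\asymp\max_i\bigl(|t_i|/|\alpha_i|\bigr)^m .
\]
For fixed $y$, let $\mathcal A_y$ be the polyannulus where $1<|t_i||\alpha_m|/|\alpha_i|<2$ for all $i<m$. Rescaling the $t_i$ gives
\begin{equation}\label{eq:tintegral}
 \int_{\C^{m-1}}\norm h^{-2N}\asymp\int_{\mathcal A_y}\norm h^{-2N}\asymp\prod_{i=1}^m|\alpha_i|^2 .
\end{equation}
On $\mathcal A_y$ the function $\norm h$ is constant up to bounded factors, and $|h_{ic}|\asymp\eta_c(y_i)\norm h$.

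Each $g_0(y_i)/\alpha_i$ is a $3$-form. Let $g$ be the product of these forms with $dt:=dt_1\wedge\dots\wedge dt_{m-1}$. By \eqref{eq:tintegral}, $\int_W|g|^2\norm h^{-2N}\lesssim(\vol Y)^m$. Proposition~\ref{prop:transfer}(3) gives forms $f_{ic}$ with
\[
 \sum h_{ic}f_{ic}=g,\qquad\int_W\E\norm f^2\,\norm h^{2-2N}\lesssim(\vol Y)^m .
\]
Let $G_{ic}$ be $\alpha_1\cdots\alpha_m$ times the constant term of the Laurent expansion of $\E(h_{ic}f_{ic})/dt$ in $t$. It is a section of $A^5\boxtimes\dots\boxtimes A^5$ on $(Y^\circ)^m$, and
\[
 \sum_{i,c}G_{ic}=g_0(y_1)\cdots g_0(y_m).
\]
The constant term is the average over $\mathcal A_y$. Hence Jensen's inequality and \eqref{eq:tintegral} give, for each $i$,
\[
 \Norm{\Bigl(\sum_c\bigl(|G_{ic}|/\eta_c(y_i)\bigr)^{p'}\Bigr)^{1/p'}}_{L^2(Y^m)}^2
 \lesssim\frac1{(\vol Y)^m}\int_W\E\norm f^2\,\norm h^{2-2N}\lesssim1 .
\]
In particular the $G_{ic}$ are square integrable and extend to $Y^m$. Apply Lemma~\ref{lem:small} in the variable $y_i$, integrate over the other variables, and sum over $i$. The result is
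\[
 \norm{g_0}_{L^1}^m\lesssim\lambda(R).
\]
The left-hand side is positive and independent of $Y$, while the right-hand side tends to $0$. This contradiction proves Theorem~\ref{thm:exponent}. \qed

\section{Remarks on constants and remaining cases}\label{sec:remarks}

The proof of Theorem~\ref{thm:extension} is quantitative. Under $(\mathrm E_C)$, the type~$2$ and cotype~$2$ constants of $B^*$ are both $O(\sqrt C)$. Let $d_B$ be the Banach--Mazur distance from $B$ to a Hilbert space, and let $C_B$ be the best extension constant. Theorem~\ref{thm:Kwapien} and the scalar theorem give $c\,d_B\le C_B\le\pi d_B^2$, with an absolute constant $c>0$.

The coverings in Section~\ref{sec:extension} are Stein surfaces. The third dimension serves only to realize them as domains. For $n=1$, property $(\mathrm E_\pi)$ holds for every $B$, since one extends from a point. We have not decided what happens for domains in $\C^2$.

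For division the answer is complete only among $L^p$ spaces. We do not know whether $(\mathrm D_N)$ forces type $2$ itself, or whether it holds for the Schatten classes $S_p$ with $2<p<\infty$. Nor do we settle whether degeneration recovers the exact constant in Skoda's scalar theorem \cite{Albesiano}.

\end{document}
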